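\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\git}{/\!\!/}
\newcommand{\pH}{{}^{p}H}
\newcommand{\pD}{{}^{p}D}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
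\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Crepant resolutions via Lagrangian valuations]{Crepant resolutions of conical symplectic singularities via their Lagrangian valuations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be any conical symplectic singularity with a projective crepant resolution $Y$. We classify the proper crepant resolutions of $X$ with the $A_2$-property, that is, those which embed in a toric variety. Finitely many divisorial valuations, read off from the fibres of $Y\to X$, each define a subdivision of the movable cone. The resolutions correspond to the ways of choosing one cone from each subdivision so that any two chosen cones overlap. A resolution is projective exactly when all of its cones overlap at once. For hyperpolygon spaces the choices are Hubbard's maximally-biconnected complexes. The main step is a finite valuative criterion for properness, proved using the intersection cohomology of the Cox space of the universal Poisson deformation.
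\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The projective crepant resolutions of a conical symplectic singularity are well understood. Namikawa \cite{Na2} showed that they correspond to the chambers of a hyperplane arrangement inside the movable cone, and Bellamy-Craw-Schedler \cite{BCS} described them by variation of GIT for a large class of quiver varieties.

Much less is known about resolutions that are only proper. Arbo-Proudfoot \cite{AP} constructed hypertoric examples from zonotopal tilings. Kaplan-Schedler \cite{KS1,KS2} developed a gluing theory for locally projective resolutions and found many non-projective resolutions of quiver varieties. Hubbard \cite{Hub} obtained a classification for hyperpolygon spaces: the crepant resolutions correspond to maximally-biconnected complexes, and are counted by the Ho\c{s}ten-Morris numbers. His proof uses a presentation of the Cox ring and a list of all its orbit cones. Such information is rarely available.

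We give a classification that applies to every conical symplectic singularity with a projective crepant resolution, and that needs no presentation of the Cox ring. It covers the resolutions with the \emph{$A_2$-property}, meaning that any two points have a common affine neighbourhood. By W{\l}odarczyk \cite{Wl}, these are the resolutions admitting a closed embedding in a toric variety. They include all projective resolutions, those of Arbo-Proudfoot, and all crepant resolutions of hyperpolygon spaces.

\subsection{The classification.}
Let $\rho\colon Y\to X$ be a projective crepant resolution of a conical symplectic singularity. The map $\rho$ is semismall. An irreducible closed subset $L\subsetneq Y$ is \emph{relevant} if
\[ 2\codim L=\codim\rho(L). \]
There are finitely many such $L$. Examples are the exceptional divisors and the Lagrangian components of $\rho^{-1}(0)$. We call the valuations $v=\ord_L$ \emph{Lagrangian}. On the closed movable cone $\Mov(Y)\subseteq\Pic(Y)_\QQ$, each of them defines a convex piecewise linear function
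\[ o_v(\theta):=\inf\{v(D)\mid D\text{ an effective $\QQ$-divisor on $Y$ of class }\theta\}. \]
Let $\Sigma_v$ be the set of maximal cones on which $o_v$ is linear. A \emph{compatible selection} is a tuple $\tau=(\tau_v)\in\prod_v\Sigma_v$ whose interiors satisfy $\tau_v^\circ\cap\tau_w^\circ\neq\emptyset$ for all $v,w$.

Glue the projective crepant resolutions of $X$ along the largest open sets on which they agree, and call the resulting non-separated scheme $Y_\tot$. With $Y'$ running over these resolutions, set
\begin{equation}\label{eq:Ytau}
Y(\tau):=\bigcap_v\ \bigcup_{\Nef(Y')\subseteq\tau_v}Y'\ \subseteq\ Y_\tot .
\end{equation}

\begin{theorem}\label{thm:A}
Let $X$ be a conical symplectic singularity with a projective crepant resolution. The assignment $\tau\mapsto Y(\tau)$ is a bijection
\[
\{\text{Compatible selections}\}\longrightarrow
\left\{\begin{array}{c}\text{Proper crepant resolutions of $X$ with the}\\ \text{$A_2$-property, up to isomorphism over $X$}\end{array}\right\}.
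\]
The resolution $Y(\tau)\to X$ is projective if and only if $\bigcap_v\tau_v^\circ\neq\emptyset$.
\end{theorem}

The non-projective resolutions in this class therefore record the failure of Helly's property for a finite list of cones. For hyperpolygon spaces these cones can be read off from the core, and the Ho\c{s}ten-Morris numbers appear after a short computation (Example \ref{ex:hyper}). The statement is modelled on Hubbard's theorem and on a theorem of Galashin-Postnikov \cite{GP}, which identifies fine zonotopal tilings with pairwise separated collections of maximal size.

\subsection{A finite criterion for properness.}
The difficult part of Theorem \ref{thm:A} is that $Y(\tau)$ is proper over $X$. The valuative criterion asks that every valuation centred on $X$ have a centre on $Y(\tau)$, while a selection supplies centres for only finitely many. We show that these are enough.

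\begin{theorem}\label{thm:B}
Let $X$ be as above. Let $V\to X$ be a crepant birational morphism, not assumed proper, from a smooth variety with the $A_2$-property. If every Lagrangian valuation has a centre on $V$, then $V$ is an open subset of a unique proper crepant resolution of $X$ with the $A_2$-property.
\end{theorem}

The proof takes place on the spectrum $M$ of the Cox ring of the universal Poisson deformation of $Y$. A selection gives an open subset of $M$ whose complement is a union of attracting sets for a torus action. The hypothesis on Lagrangian valuations forces a gap in the cohomology of the quotient, locally over the base. The symplectic form on $M$ prevents the attracting sets from contributing beyond the end of this gap. It follows that the class of a point survives in the Borel-Moore homology of a fibre, which makes the fibre compact.

The idea of obtaining a filling from a gap in cohomology comes from Murai-Nevo's proof of the generalised lower bound conjecture \cite{MN}. The use of the union of all GIT quotients follows Proudfoot \cite{Pr} and Hubbard. The space $M$ is the \emph{Hamiltonian Cox space} of Bellamy-Craw-Schedler, up to a choice of lattice. They conjecture, among other things, that it has symplectic singularities (see \cite{BG}); in Section \ref{sec:cox} we prove what we need about it.

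We do not classify resolutions without the $A_2$-property, or resolutions by algebraic spaces; see Remark \ref{rmk:scope}.

\section{Background}

\subsection{Crepant models and Poisson deformations.}
Varieties are integral, separated and of finite type over $\CC$. Fix $\rho\colon Y\to X$ as above, and write
\[ \dim X=2d,\qquad \Theta:=\Pic(Y)_\QQ=H^2(Y,\QQ),\qquad r:=\dim\Theta,\qquad N:=2d+r. \]
A \emph{crepant model} of $X$ is a smooth variety with a birational morphism to $X$, on which the symplectic form extends to a symplectic form. A \emph{crepant resolution} is a crepant model that is proper over $X$.

We identify a scheme-theoretic point of a model with its local ring in the function field. A birational map of smooth varieties that preserves nowhere vanishing volume forms is \'etale wherever it is defined, and so is an open immersion there.

\begin{theorem}[\cite{Na2}, Section 2, in particular Corollary 7 and the Main Theorem]\label{thm:nam}
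There are finitely many projective crepant resolutions of $X$, and their nef cones subdivide $\Mov(Y)$. There is a normal affine variety $\cX$ with a contracting $\CC^*$-action, and there are equivariant maps
\[ \cY\xrightarrow{\ \rho\ }\cX\xrightarrow{\ \mu\ }\Theta_\CC, \]
with $\CC^*$ scaling $\Theta_\CC$ by a positive weight, such that:
\begin{enumerate}
\item $\rho$ is a small projective crepant resolution. It is an isomorphism over the complement of finitely many rational hyperplanes in $\Theta_\CC$, which we call \emph{walls}. Its fibre over $0\in\Theta_\CC$ is $Y\to X$, and $\Pic(\cY)_\QQ=\Theta$.
\item $\cY\to\Theta_\CC$ is a $C^\infty$ fibre bundle with a relative symplectic form, whose class on the fibre over $\lambda$ is $\lambda$.
\item Every projective $\QQ$-factorial terminalisation of $\cX$ is smooth over $\Theta_\CC$, and its fibre over each $\lambda$ is a crepant resolution of $\cX_\lambda$.
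\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:mmp}
Every affine crepant model of $X$ is an open subset of a projective crepant resolution. Hence any two points of a crepant model with the $A_2$-property lie on a common projective crepant resolution.
\end{lemma}
\begin{proof}
Embed the affine model $V$ as an open subset of a projective resolution of $X$. The canonical divisor of this resolution is effective, exceptional and disjoint from $V$. The minimal model program over $X$ \cite{BCHM} therefore leaves $V$ untouched, and ends with a $\QQ$-factorial terminalisation. This is smooth because $Y$ is \cite[Corollary 31]{Na1}.
\end{proof}

Projective crepant resolutions of symplectic varieties are semismall \cite[Lemma 2.11]{Ka}. By Lemma \ref{lem:mmp}, every irreducible closed subset $L$ of any crepant model of $X$ therefore satisfies
\begin{equation}\label{eq:semismall}
2\codim L\geq\codim(\text{the image of $L$ in $X$}).
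\end{equation}

\subsection{Torus actions.}
Let a torus $T$ act on an affine variety $M$, with quotient $p\colon M\to M\git T$. Write $O_x$ for the closed orbit in $p^{-1}(x)$. The \emph{orbit cone} $\omega_z$ of $z\in M$ is generated by the weights of the semi-invariants that do not vanish at $z$. There are finitely many orbit cones, and $z\in M^{\theta\text{-ss}}$ if and only if $\theta\in\omega_z$; see \cite[Section 3.1]{ADHL}. For a non-zero cocharacter $\xi$, put
\[ M^+_\xi:=\{z\mid \xi\geq0\text{ on }\omega_z\},\qquad M^-_\xi:=M^+_{-\xi},\qquad M^0_\xi:=M^+_\xi\cap M^-_\xi. \]
These are the attracting, repelling and fixed sets of $\xi$. They are closed, and only finitely many distinct sets occur. Taking quotients by $\xi(\Gm)$ gives a projective morphism
\begin{equation}\label{eq:rankone}
(M\setminus M^\pm_\xi)/\Gm\longrightarrow M\git\Gm .
\end{equation}

\subsection{Equivariant complexes.}
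Sheaves have real coefficients and all functors are derived. The complex $\IC$ is normalised to be the constant sheaf in degree $0$ on the smooth locus. It is pure of weight $0$.

We use the weights of Saito \cite{Sa}. A complex has weights $\geq w$ if its perverse cohomology $\pH^k$ has weights $\geq w+k$ for all $k$. This condition is preserved by $f_*$ and $f^!$. Equivariant complexes are defined through finite-dimensional approximations to $BT$, as in \cite{BL}, and the same statements apply to them. We write $p^T_*$ for the direct image along $[M/T]\to M\git T$.

The next lemma is a form of base change for good moduli spaces; compare Kinjo \cite{Ki}. We include a proof for tori.

\begin{lemma}\label{lem:contract}
Let $F$ be a bounded below complex on $M$ whose cohomology sheaves are locally constant on orbits. Then $(p_*F)_x=R\Gamma(O_x,F)$. In particular, on equivariant complexes $p_*$ commutes with the vanishing cycles of any function on $M\git T$.
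\end{lemma}
\begin{proof}
We may assume that $M$ is a representation. Write $T=T_c\times A$, with $T_c$ compact and $A\cong\RR^{\dim T}$, and let $m$ be the quadratic moment map of $T_c$. The map $(p,m)$ is proper, and its fibre over $(x,0)$ is a $T_c$-orbit $O_c$ onto which $O_x$ retracts. Hence the sets $W=p^{-1}(B)\cap\{|m|<\epsilon\}$, for $B$ an open neighbourhood of $x$, form a neighbourhood basis of $O_c$.

The map $m$ sends each $A$-orbit diffeomorphically onto the relative interior of its real orbit cone. So the action map $A\times W\to p^{-1}(B)$ is a surjective submersion with contractible fibres. The pullback of $F$ along it has cohomology constant in the $A$-direction. Therefore $R\Gamma(p^{-1}(B),F)=R\Gamma(W,F)$, and the first claim follows on passing to the limit.

For the second claim, apply the first to $F$ and to $k_*k^*F$, where $k$ is the base change of $\exp\colon\CC\to\CC$ along the given function.
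\end{proof}

\begin{lemma}\label{lem:trunc}
Let $T_0$ be a torus of dimension $t$, let $E\in D^+_{T_0}(\mathrm{pt})$, and let $a\geq h+t+1$. If $H^k_{T_0}(E)=0$ for $h<k\leq a$, then $H^k_{T_0}(\tau_{\leq a}E)=0$ for all $k>h$.
\end{lemma}
\begin{proof}
By \cite[Theorem 12.7.2]{BL}, $E$ corresponds to a dg module $A$ over $R=H^*(BT_0)$, with $H^*(A)=H^*_{T_0}(E)$ and $H^*(A\otimes^L_R\RR)=H^*(E)$. Let $A'\subseteq A$ be the sum of $A^{\geq h+2}$ and a complement to the coboundaries in $A^{h+1}$. This is a dg submodule. Its cohomology is $H^{>h}(A)$, which lies in degrees $>a$. The cohomology of $A/A'$ is $H^{\leq h}(A)$.

Let $E'\to E\to E''$ be the corresponding triangle. The Koszul resolution of $\RR$ shows that $-\otimes^L_R\RR$ raises degrees by amounts between $0$ and $t$. Thus $E'$ lies in degrees $>a$, and $E''$ lies in degrees $\leq h+t\leq a-1$. Hence $\tau_{\leq a}E\to E''$ is an isomorphism.
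\end{proof}

\section{Lagrangian valuations}

We call an irreducible proper closed subset of a crepant model \emph{relevant} if equality holds in \eqref{eq:semismall}. If $L\subseteq Y$ is relevant, then $L$ is the image of a $2d$-dimensional component of $Y\times_XY$. So there are finitely many.

\begin{lemma}\label{lem:val}
On any crepant model $V$, the map $L\mapsto\ord_L$ is a bijection from the relevant subsets of $V$ to the Lagrangian valuations that have a centre on $V$.
\end{lemma}
\begin{proof}
Let $L$ be relevant in one crepant model, and suppose that $v=\ord_L$ has centre $L'$ on another. The log discrepancy $A(v)$ is the same on both, so \eqref{eq:semismall} gives
\[ \codim L'\leq A(v)=\codim L\leq\codim L'. \]
Thus $L'$ is relevant. On a smooth variety, the only divisor with centre $L'$ and log discrepancy $\codim L'$ is the one obtained by blowing up $L'$. So $v=\ord_{L'}$. Apply this to $Y$ and $V$ in both directions, using that $Y$ is proper over $X$.
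\end{proof}

\begin{lemma}\label{lem:fan}
Let $v$ be a Lagrangian valuation. The cones in $\Sigma_v$ are unions of nef cones. Two projective crepant resolutions have their nef cones in the same member of $\Sigma_v$ if and only if $v$ has the same centre in $Y_\tot$ on both.
\end{lemma}
\begin{proof}
Let $Y'$ be a projective crepant resolution. For a $\QQ$-divisor $D$ on $Y$ with strict transform $D'$ on $Y'$, put $\ell_{Y'}(D)=v(D)-v(D')$. This defines a linear function on $\Theta$. We have $o_v\geq\ell_{Y'}$, with equality on $\Nef(Y')$ because nef classes are semiample. So $o_v$ is the maximum of the $\ell_{Y'}$ on $\Mov(Y)$. It remains to show that $\ell_{Y'}=\ell_{Y''}$ exactly when the centres agree.

If the centres agree, this is clear. Suppose that $\ell_{Y'}=\ell_{Y''}$. A general very ample divisor $D''$ on $Y''$ has $v(D'')=0$, so its strict transform on $Y'$ also has $v(D')=0$. Thus $Y'\dashrightarrow Y''$ is defined at the centre of $v$, and is an open immersion there.
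\end{proof}

A compatible selection is therefore the same thing as a choice of centre $y_v\in Y_\tot$ for each Lagrangian valuation, such that any two of the $y_v$ lie on a common projective crepant resolution.

\section{The Cox ring of the universal deformation}\label{sec:cox}

\subsection{The total space.}
Choose $\CC^*$-linearised line bundles $\cL_1,\ldots,\cL_r$ on $\cY$ whose classes form a basis of $\Theta$. Write $\cL_\chi=\bigotimes_i\cL_i^{\chi_i}$, and put
\[ M:=\Spec\bigoplus_{\chi\in\ZZ^r}\Gamma(\cY,\cL_\chi). \]
By \cite{BCHM} this is a normal affine variety, of dimension $N+r$. It has commuting actions of $\CC^*$ and $T=\Gm^r$, and its quotient by $T$ is $p\colon M\to\cX$.

We recall the usual description of its GIT quotients \cite{HK}. Since $\rho$ is small, every class on $\cY$ is movable. For generic $\theta\in\Theta$, the variety $\cY_\theta:=M\git_\theta T$ is therefore a projective $\QQ$-factorial terminalisation of $\cX$, and is smooth by Theorem \ref{thm:nam}. The map $M^{\theta\text{-ss}}\to\cY_\theta$ is a $T$-torsor, and $M\setminus M^{\theta\text{-ss}}$ has codimension at least $2$. Let $Y_\theta$ be the fibre of $\cY_\theta$ over $0$.

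The union of these semistable loci is the smooth open set
\[ M^\free=\{z\mid\dim\omega_z=r\}=M\setminus\bigcup_\xi M^0_\xi. \]
Put $\cY_\tot:=M^\free/T=\bigcup_\theta\cY_\theta$. Each of its points has an orbit cone. A section of $\cL_\chi$ has the same divisor on every $\cY_\theta$. It follows that a point of $\cY_\theta$ lies in $\cY_{\theta'}$ as soon as its local ring occurs on $\cY_{\theta'}$. The analogous statement for central fibres holds inside the movable cone.

\begin{lemma}\label{lem:lift}
For generic $\theta\in\Mov(Y)$, the variety $Y_\theta$ is the projective crepant resolution of $X$ on which $\theta$ is ample. For these $\theta$, the inclusions $Y_\theta\subseteq\cY_\theta$ glue to an embedding $Y_\tot\subseteq\cY_\tot$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the intersection of the orbit cones of the codimension one points of $Y\subseteq\cY$. It contains $\Nef(Y)$, and we claim that it contains $\Mov(Y)$.

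Otherwise a facet of $\sigma$ meets the interior of $\Mov(Y)$. Take a general point $\theta_0$ of this intersection. Take nearby generic movable classes $\theta_+\in\sigma$ and $\theta_-=2\theta_0-\theta_+\notin\sigma$. Some codimension one point $\eta$ of $Y$ lies in $\cY_{\theta_+}$ but not in $\cY_{\theta_-}$. The maps $\cY_{\theta_\pm}\to M\git_{\theta_0}T$ are small, hence are isomorphisms over the smooth locus of the target. So $\eta$ is in the exceptional locus of the first map.

A general point of the divisor $\overline{\eta}\subseteq Y_{\theta_+}$ thus lies on a contracted curve, and $\theta_-$ is negative on that curve. So this divisor is in the stable base locus of $\theta_-$ on $Y_{\theta_+}$. But the crepant resolutions $Y_{\theta_+}$ and $Y$ agree in codimension one inside $\cY_\tot$, since $\theta_+\in\sigma$. This contradicts the movability of $\theta_-$, and proves the claim.

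Thus all $Y_\theta$ with $\theta\in\Mov(Y)$ generic agree in codimension one inside $\cY_\tot$. This gives the first statement. Suppose that $y\in Y_\theta$ and $y'\in Y_{\theta'}$ have the same local ring. Choose a semi-invariant of weight a positive multiple of $\theta'$ that does not vanish at $y'$. It has the same divisor on $Y_\theta$ and $Y_{\theta'}$, so it does not vanish at $y$. Hence $y\in Y_{\theta'}$, and $y=y'$.
\end{proof}

\subsection{The symplectic form.}
We identify $\Theta_\CC$ with the dual of the Lie algebra of $T$, and write $\mu_\xi=\langle\mu,\xi\rangle$. The construction of the following form is that of Kaledin's twistor deformations \cite{Ka2}, carried out for a torus.

\begin{proposition}\label{prop:symp}
The variety $M$ has symplectic singularities. The action of $T$ is Hamiltonian, with moment map $\mu\circ p$.
\end{proposition}
\begin{proof}
Let $\varpi$ be the relative symplectic form on $\cY$, and let $g^i_{ab}$ be transition functions for $\cL_i$ on an affine cover. As $\cY\to\Theta_\CC$ is a fibre bundle, the Riemann-Hilbert correspondence identifies its relative algebraic de Rham cohomology with $\oh\otimes H^*(Y,\CC)$. After rescaling $\varpi$, Theorem \ref{thm:nam}(2) then says that $\varpi$ is cohomologous to the cocycle $\sum_i\mu_i\,d\log g^i_{ab}$.

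We have $H^1(\cY,\oh)=0$ by Grauert-Riemenschneider vanishing. So there are relative $1$-forms $\beta_a$ with
\[ d\beta_a=\varpi,\qquad \beta_a-\beta_b=\sum_i\mu_i\,d\log g^i_{ab}. \]
The same vanishing lets us lift the $\beta_a$ to absolute forms that still satisfy the second equation. Let $t^i_a=g^i_{ab}t^i_b$ be fibre coordinates on the $T$-torsor over $\cY$. The forms $\beta_a-\sum_i\mu_i\,d\log t^i_a$ glue, and their differential is
\[ d\beta_a-\sum_i d\mu_i\wedge d\log t^i_a. \]
This is an invariant symplectic form with moment map $\mu$. The complement of the torsor has codimension at least $2$, so the form extends to a symplectic form on the smooth locus of $M$.

By Flenner's theorem \cite{Fl}, a $2$-form on the smooth locus of a normal variety extends to a resolution if the singular locus has codimension at least $4$. It suffices to show that $\codim M^0_\xi\geq4$ for all $\xi$. Each of $M^\pm_\xi$ misses some $M^{\theta\text{-ss}}$, so has codimension at least $2$. We are done if every fibre of the limit map $M^+_\xi\to M^0_\xi$ has dimension at least $2$.

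Suppose that the fibre over $z$ has dimension at most $1$. The projective birational map $(M\setminus M^-_\xi)/\Gm\to M\git\Gm$ then has a finite fibre over $z$, so is an isomorphism near $z$. Choose a function $f$ of positive $\xi$-weight that is non-zero at the unique point of that fibre. Then $f(z)=0$, and near $z$ the zero set of $f$ is contained in $M^-_\xi$. This contradicts $\codim M^-_\xi\geq2$.
\end{proof}

By \cite[Theorems 2.3 and 2.5]{Ka}, $M$ has finitely many symplectic leaves, and the normalisation of the closure of each leaf has symplectic singularities. Hamiltonian flows preserve $\IC_M$, so its cohomology sheaves are locally constant on leaves.

\begin{lemma}\label{lem:acyclic}
The function $\mu_\xi$ vanishes on $M^0_\xi$. Moreover, the complex
\[ K_\xi:=p^T_*\big(\IC_{M\setminus M^+_\xi}\big) \]
on $\cX$ has no vanishing cycles for $\mu_\xi$.
\end{lemma}
\begin{proof}
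On each leaf, the fixed points of $\xi$ are critical for $\mu_\xi$. So $\mu_\xi$ takes finitely many values on $M^0_\xi$, and the conical action forces these to be $0$.

Let $z\notin M^0_\xi$. Some semi-invariant $f$ of non-zero $\xi$-weight has $f(z)\neq0$, and then $\{f,\mu_\xi\}(z)\neq0$. The Hamiltonian flow of $f$ makes $\mu_\xi$ a product projection on an analytic neighbourhood of $z$. Thus $\IC_M$ has no vanishing cycles on $M\setminus M^+_\xi$.

The map $M\setminus M^+_\xi\to\cX$ is the composite of a good quotient by $\Gm$, the projective map \eqref{eq:rankone}, and an affine torus quotient. By Lemma \ref{lem:contract}, the ordinary direct image of $\IC$ has no vanishing cycles. Finally, $K_\xi$ is filtered by shifts of this direct image, with finitely many contributing to each degree.
\end{proof}

Write $i_\xi\colon M^+_\xi\to M$ for the inclusion. The next estimate is of the kind familiar from the work of Mirkovi\'c-Vilonen on the affine Grassmannian.

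\begin{lemma}\label{lem:hyp}
Let $V\subseteq M^0_\xi$ be irreducible, of codimension $e$ in $M$. At a general point $z\in V$, the stalk of $i_\xi^!\IC_M$ lies in degrees $\leq e$.
\end{lemma}
\begin{proof}
Let $q\colon M^-_\xi\to M^0_\xi$ be the limit map. Braden's hyperbolic localisation theorem \cite{Br} identifies the stalk with $R\Gamma_c(q^{-1}(z),\IC_M)$. On a leaf $S$, the complex $\IC_M$ lies in degrees $\leq\codim S$. So it suffices to prove
\begin{equation}\label{eq:isotropy}
2f+\dim V\leq\dim S
\end{equation}
whenever a component $A$ of $S\cap q^{-1}(V)$ dominates $V$ with relative dimension $f$.

Let $S'$ be the normalisation of $\overline S$. Let $\widetilde S\to S'$ be an equivariant projective resolution that is an isomorphism over $S$. The symplectic form of $S$ extends to an invariant form $\Omega$ on $\widetilde S$. By properness, the points of $A$ have limits in $\widetilde S$ under $\xi^{-1}$. On a smooth dense open subset of $A$ these limits define a morphism $\eta$ to $\widetilde S$, and invariance gives $\Omega|_A=\eta^*\Omega$ there.

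The image $V'$ of $\eta$ in $S'$ is generically finite over $V$. By \cite[Lemma 2.9]{Ka}, the pullback of $\Omega$ to a smooth variety is generically pulled back from the image of that variety in $S'$. So $\Omega|_A$ is generically pulled back from $V'$. At a general point of $A$, the $f$-dimensional tangent space to the fibre of $q$ is therefore orthogonal to the tangent space of $A$, which has dimension $f+\dim V$. Since $\Omega$ is non-degenerate on $S$, this gives \eqref{eq:isotropy}.
\end{proof}

\section{A criterion for properness}

\subsection{Maximal bunches.}
We use a variant of the bunches of \cite{ADHL} in which all polyhedral cones are allowed.

\begin{definition}
A \emph{bunch} is a set of full-dimensional polyhedral cones in $\Theta$ whose interiors meet pairwise. For a bunch $\Phi$ that is maximal under inclusion, put
\[ U:=\{z\in M\mid\omega_z\in\Phi\},\qquad \cU:=U/T\subseteq\cY_\tot, \]
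and let $\pi\colon\cU\to\cX$ be the induced map.
\end{definition}

Every bunch lies in a maximal one. For each $\xi$, a maximal bunch $\Phi$ contains exactly one of the two half-spaces bounded by $\xi^\perp$. Call $\xi$ \emph{destabilising} if this half-space is $\{\xi\leq0\}$. A cone not in $\Phi$ either lies in a hyperplane or is separated by one from a member of $\Phi$. Hence
\begin{equation}\label{eq:complement}
M\setminus U=\bigcup_{\xi\text{ destabilising}}M^+_\xi .
\end{equation}
In particular $U$ is open and $\CC^*$-stable.

Any two points of $\cU$ lie in a common $\cY_\theta$. So $\cU$ is a variety with the $A_2$-property, smooth over $\Theta_\CC$. Over the smooth locus of $\cX$, the map $p$ is a torsor and $\pi$ is an isomorphism. Each fibre $\cU_\lambda$ is thus a crepant model of $\cX_\lambda$.

\begin{theorem}\label{thm:proper}
If every Lagrangian valuation has a centre on $\cU_0$, then $\pi$ is proper.
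\end{theorem}

We first compare the cohomology of $\cU$ with that of $\cY$.

\subsection{The comparison map.}
Let $V\subseteq\cX$ be irreducible of codimension $c$, and let $s$ be the codimension of $\mu(V)$. Semismallness on the fibres of $\mu$ gives, for general $x\in V$,
\begin{equation}\label{eq:small}
\dim\rho^{-1}(x),\ \dim\pi^{-1}(x)\ \leq\ (c-s)/2.
\end{equation}
If $s=0$, both fibres are points. So both maps are small.

Put $P=\rho_*\RR_\cY$ and $Q=\pi_*\RR_\cU$. Their costalks are
\[ H^{2N-k}(i_x^!P)=H_k(\rho^{-1}(x)),\qquad H^{2N-k}(i_x^!Q)=H^\BM_k(\pi^{-1}(x)). \]
By smallness, $P=\IC_\cX$. Likewise $Q\in\pD^{\geq N}$, and $\pH^NQ$ has no non-zero subobject supported on a proper closed subset. Thus $P[N]$ is the minimal extension inside $\pH^NQ$, and there is a unique map
\[ \phi\colon P\longrightarrow Q \]
that is generically the identity. It is $\CC^*$-equivariant and lifts to mixed Hodge modules. Let $C$ be its cone. Then $\pH^kC$ is a quotient of $\pH^kQ$, and $C$ vanishes on any open set over which $\pi$ is proper.

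\begin{lemma}\label{lem:surj}
If $\dim\pi^{-1}(x)\leq h/2$, then $\phi$ induces a surjection $H_h(\rho^{-1}(x))\to H^\BM_h(\pi^{-1}(x))$.
\end{lemma}
\begin{proof}
The complex $Q$ has weights $\geq0$, and so does $C$. We claim that $C$ has weights $\geq1$.

Suppose that $\pH^kC$ has a simple constituent $S$ of weight $k$. Its support lies over a wall $\{\mu_\xi=0\}$, and we may take $\xi$ to be destabilising. Then $U\subseteq M\setminus M^+_\xi$, and restriction gives a map $K_\xi\to Q$. The fibre of this map is the direct image of a $!$-restriction of $\IC_M$, so has weights $\geq0$. The cokernel of $\pH^kK_\xi\to\pH^kQ$ therefore has weights $\geq k+1$, and $S$ must be a constituent of $\pH^kK_\xi$. The vanishing cycles functor of $\mu_\xi$ is exact and sends $S$ to itself. This contradicts Lemma \ref{lem:acyclic}, and proves the claim.

Hence $H^{2N-h}(i_x^!C)$ has weights $>2N-h$. The group $H^{2N-h}(i_x^!Q)$ is spanned by classes of algebraic cycles, which have weight $2N-h$. So it maps to zero in $H^{2N-h}(i_x^!C)$.
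\end{proof}

Let $\Pi\subseteq\Theta_\CC$ be a point or a line, and let $i_\Pi\colon\cX_\Pi\to\cX$ be the inclusion of its preimage. Apply $i_\Pi^![2r+2d-\dim\Pi]$ to the triangle $P\to Q\to C$, and call the result $P_\Pi\to Q_\Pi\to C_\Pi$. Since $\cY$ and $\cU$ are smooth over $\Theta_\CC$, we have
\[ P_\Pi=\rho_*\RR_{\cY_\Pi}[\dim\cY_\Pi],\qquad Q_\Pi=\pi_*\RR_{\cU_\Pi}[\dim\cU_\Pi]. \]
By semismallness and the decomposition theorem, $P_\Pi$ is a semisimple perverse sheaf and $Q_\Pi\in\pD^{\geq0}$. The kernel $B_\Pi$ of $P_\Pi\to\pH^0Q_\Pi$ is therefore a direct summand of $P_\Pi$ that maps to zero in $Q_\Pi$. It vanishes if and only if $C_\Pi\in\pD^{\geq0}$.

\begin{lemma}\label{lem:gap}
If every Lagrangian valuation has a centre on $\cU_0$, then $C_\lambda\in\pD^{\geq0}$ for all $\lambda\in\Theta_\CC$.
\end{lemma}
\begin{proof}
We begin with $\lambda=0$. Suppose that $B_0$ has a simple summand, with support $V\subseteq X$ of codimension $h$. Then $h>0$. For general $x\in V$, this summand gives a non-zero kernel for the map
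\[ H_h(\rho^{-1}(x))\longrightarrow H^\BM_h(\pi^{-1}(x)), \]
which is surjective by Lemma \ref{lem:surj}. We show that the two sides have the same dimension.

Each has a basis given by the $h/2$-dimensional components of the fibre. These are the components of the fibres over $x$ of the relevant subsets $L$ dominating $V$. The number contributed by $L$ is the degree over $\CC(V)$ of its algebraic closure in $\CC(L)$. The residue field of $\ord_L$ is purely transcendental over $\CC(L)$, so this number depends only on $\ord_L$. By Lemma \ref{lem:val} and the hypothesis, the same valuations occur on $Y$ and on $\cU_0$. The dimensions agree, and so $B_0=0$.

Now let $\Pi$ be a line through $0$. The $!$-restriction of $B_\Pi[1]$ to $X$ is a summand of $P_0$ that maps to zero in $Q_0$, so it vanishes. The vanishing cycles of $B_\Pi$ at $0\in\Pi$ are also zero, since $\cY_\Pi\to\Pi$ is smooth and $\rho$ is proper. Hence its nearby cycles are zero. A perverse sheaf with neither nearby nor vanishing cycles is zero in a neighbourhood of the special fibre. As $B_\Pi$ is equivariant for a contracting action, $B_\Pi=0$.

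Thus $C_\Pi\in\pD^{\geq0}$. By transversality, $C_\lambda\in\pD^{\geq0}$ for general $\lambda\in\Pi$. The $\CC^*$-action gives the same for all non-zero $\lambda\in\Pi$.
\end{proof}

\subsection{Proof of the criterion.}

\begin{proof}[Proof of Theorem \ref{thm:proper}]
Choose a variety $\overline\cU$, proper over $\cX$, containing $\cU$ as an open subset. Let $Z\subseteq\cX$ be the image of $\overline\cU\setminus\cU$. Its complement is the largest open set over which $\pi$ is proper. Suppose that $Z\neq\emptyset$.

From now on we freely replace $\cX$ by an affine open subset meeting $Z$, and restrict everything to it. We may then assume the following.
\begin{itemize}
\item $Z$ is smooth and irreducible of codimension $c$, and is smooth over $\mu(Z)$, which is smooth of codimension $s$.
\item The bounds \eqref{eq:small} hold at every point of $Z$, and the cohomology sheaves of $C$ are locally constant on $Z$.
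\item The stabilisers of the closed orbits $O_x$, for $x\in Z$, all have the same identity component $T_0$.
\end{itemize}
Put
\[ t:=\dim T_0,\qquad h:=c-s,\qquad a:=c+s-1. \]

\medskip
\emph{Step 1}. We claim that $s\geq t\geq2$, and hence that $a\geq h+t+1$.

By Lemma \ref{lem:acyclic}, $\mu(Z)$ annihilates the Lie algebra of $T_0$. So $s\geq t$.

Let $x\in Z$. The orbit cone of $O_x$ is a linear subspace $\Theta_0\subseteq\Theta$ of codimension $t$. For $\chi$ in a suitable basis of $\Theta_0$, choose semi-invariants of weights $\pm\chi$ that do not vanish on $O_x$. Their products are invariant. So over a neighbourhood of $x$, every orbit cone contains $\Theta_0$. If $t\leq1$, a full-dimensional cone containing $\Theta_0$ is either $\Theta$ or a half-space bounded by $\Theta_0$. Then $U=M^{\theta\text{-ss}}$ over this neighbourhood for some generic $\theta$, so $\pi$ is projective there. This contradicts $x\in Z$.

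\medskip
\emph{Step 2}. We claim that $C$ lies in degrees $>a$, and that
\begin{equation}\label{eq:gap}
H^k(Q_x)=0\qquad\text{for }x\in Z\text{ and }h<k\leq a.
\end{equation}

For $\lambda\in\mu(Z)$, the fibre $Z_\lambda$ is smooth of dimension $2d-h$ and has codimension $r-s$ in $Z$. As $C$ is supported on $Z$ with locally constant cohomology, $C_\lambda=C|_{Z_\lambda}[2d+2s]$. Lemma \ref{lem:gap} now says that $C$ lies in degrees $\geq h+2s=a+1$. The stalk $P_x=R\Gamma(\rho^{-1}(x),\RR)$ lies in degrees $\leq h$ by \eqref{eq:small}. This gives \eqref{eq:gap}.

\medskip
\emph{Step 3}. Put
\[ K:=p^T_*\IC_M,\qquad J_\xi:=p^T_*\,i_{\xi*}i_\xi^!\IC_M. \]
We claim that the restriction map $K\to Q$ factors as $\phi\circ\kappa$, for a map $\kappa\colon K\to P$ whose composite with $J_\xi\to K$ is zero for every destabilising $\xi$.

Choose a splitting $T=T_0\times T'$. Then $p^T_*$ factors as
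\[ D^+_T(M)\xrightarrow{\ p^{T'}_*\ }D^+_{T_0}(\cX)\xrightarrow{\ \Gamma_{T_0}\ }D^+(\cX), \]
where $T_0$ acts trivially on $\cX$, and $\Gamma_{T_0}$ takes equivariant cohomology on each stalk. Let $\widetilde K$, $\widetilde J_\xi$ and $\widetilde Q$ be the objects of $D^+_{T_0}(\cX)$ obtained by applying only the first functor.

We bound their stalks along $Z$. For $x\in Z$, the group $T'$ acts transitively on $O_x$ with finite stabiliser. By Lemma \ref{lem:contract}, the stalk of $p^{T'}_*G$ at $x$ is thus a direct summand of the stalk of $G$ at a point of $O_x$, for any equivariant complex $G$. The union of these orbits has dimension $\dim Z+r-t$, so has codimension $c+t\leq a+1$ in $M$. If $O_x$ meets $M^+_\xi$, then it is contained in $M^0_\xi$, because it is closed. The support condition for $\IC_M$ and Lemma \ref{lem:hyp} now show, after shrinking $\cX$ again, that
\begin{equation}\label{eq:bounds}
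\widetilde K|_Z\in D^{\leq a},\qquad \widetilde J_\xi|_Z\in D^{\leq a+1}.
\end{equation}

Let $i\colon Z\to\cX$ be the inclusion, and define $\widetilde F$ by the triangle
\[ \widetilde F\longrightarrow\widetilde Q\longrightarrow E:=i_*\tau_{>a}\,i^*\widetilde Q. \]
By \eqref{eq:bounds}, there are no non-zero maps $\widetilde K\to E$ or $\widetilde J_\xi\to E[-1]$. The first vanishing lets us lift $\widetilde K\to\widetilde Q$ to a map $\widetilde K\to\widetilde F$. For destabilising $\xi$, the composite $\widetilde J_\xi\to\widetilde Q$ is zero, because $M^+_\xi$ misses $U$. The second vanishing then shows that $\widetilde J_\xi\to\widetilde F$ is zero.

Put $F=\Gamma_{T_0}\widetilde F$. By Step 1 and \eqref{eq:gap}, Lemma \ref{lem:trunc} applies to $\widetilde Q_x$ for every $x\in Z$. So $F|_Z$ lies in degrees $\leq h$. Since $C$ is supported on $Z$ in degrees $>a$, the composite $F\to Q\to C$ is zero. Hence $F\to Q$ lifts to $P$. The composite $K\to F\to P$ is the required map $\kappa$.

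\medskip
\emph{Step 4}. We claim that $\pi^{-1}(x)$ has a non-empty compact connected component for $x\in Z$.

A system of parameters at $x$ defines a map of germs $(\cX,x)\to(\CC^N,0)$. Let $e\in H^{2N}(i_x^!\RR_\cX)$ be the pullback of the class of the origin. Let $e_K$ be its image under the natural map $\RR_\cX\to K$. Then
\[ e_K\in W_{2N}H^{2N}(i_x^!K). \]
The composite $\RR_\cX\to K\xrightarrow{\kappa}P$ is generically the identity, so it is the natural pullback map. Thus $\kappa(e_K)\in H_0(\rho^{-1}(x))=\RR$ is the local degree of the system of parameters. In particular $\kappa(e_K)\neq0$.

Suppose that the claim fails. Then $H^{2N}(i_x^!Q)=H^\BM_0(\pi^{-1}(x))=0$. For a closed $T$-stable subset $D\subseteq p^{-1}(x)$, write $\mathcal H^k_D$ for the $k$-th equivariant cohomology of $\IC_M$ with supports in $D$. It has weights $\geq k$. The class $e_K\in\mathcal H^{2N}_{p^{-1}(x)}$ restricts to zero on $U$. By strictness of weights, it comes from $W_{2N}\mathcal H^{2N}_{p^{-1}(x)\setminus U}$.

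In the Mayer-Vietoris sequence
\[ \mathcal H^{2N}_{D_1}\oplus\mathcal H^{2N}_{D_2}\longrightarrow\mathcal H^{2N}_{D_1\cup D_2}\longrightarrow\mathcal H^{2N+1}_{D_1\cap D_2}, \]
the last term has weights $>2N$, so the first map is surjective on $W_{2N}$. Apply this repeatedly to the finite union \eqref{eq:complement}. We find that $e_K$ is a sum of classes coming from the groups
\[ \mathcal H^{2N}_{p^{-1}(x)\cap M^+_\xi}=H^{2N}(i_x^!J_\xi),\qquad\xi\text{ destabilising}. \]
Step 3 then gives $\kappa(e_K)=0$, a contradiction.

\medskip
\emph{Step 5}. The fibre of $\overline\cU$ over $x\in Z$ is connected, since $\cX$ is normal and $\overline\cU\to\cX$ is proper and birational. The component found in Step 4 is both open and closed in this fibre. So the whole fibre lies in $\cU$, contradicting $x\in Z$.
\end{proof}

\section{All crepant resolutions with the \texorpdfstring{$A_2$}{A2}-property}

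\subsection{Proofs of the main theorems.}
We regard a compatible selection $\tau$ as a choice of centres $y_v$, as in Lemma \ref{lem:fan}. By \eqref{eq:Ytau}, a point $y$ lies in $Y(\tau)$ if and only if, for each $v$, some projective crepant resolution contains both $y$ and $y_v$.

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
\emph{Step 1}. Let $V$ be a crepant model with the $A_2$-property on which every Lagrangian valuation has a centre. By Lemma \ref{lem:mmp}, these centres form a compatible selection $\tau(V)$, and $V\subseteq Y(\tau(V))$.

\medskip
\emph{Step 2}. We claim that every compatible selection $\tau$ arises from a crepant resolution with the $A_2$-property.

By Lemma \ref{lem:lift}, the $y_v$ are points of $\cY_\tot$, and any two lie in a common $\cY_\theta$. So their orbit cones form a bunch. Extend it to a maximal bunch, with associated variety $\cU$. Then $\cU_0$ contains every $y_v$. By Theorem \ref{thm:proper}, $\cU$ is proper over $\cX$. Thus $\cU_0$ is a crepant resolution with the $A_2$-property, and $\tau(\cU_0)=\tau$.

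\medskip
\emph{Step 3}. We claim that $\cU_0=Y(\tau)$ as models of $X$.

Step 1 gives one inclusion. For the other, let $\theta\in\Mov(Y)$ be generic, and let $y\in Y_\theta$ be a closed point that does not lie in $\cU$. We must show that $y\notin Y(\tau)$.

Let $\Gamma\subseteq\cY_\theta\times_\cX\cU$ be the closure of the graph of the birational map. The projection $g\colon\Gamma\to\cY_\theta$ is proper and birational, and is an isomorphism exactly over $\cY_\theta\cap\cU$. Since $\cY_\theta$ is smooth, the exceptional locus of $g$ has pure codimension one. So some exceptional prime divisor $D\subseteq\Gamma$ has $y\in g(D)$.

The divisor $D$ has dimension $2d+r-1$ and maps into a wall, which has dimension $r-1$. Its fibre over $0$ therefore has a component $D_0$ with $\dim D_0\geq2d$ and $y\in L:=g(D_0)$. Let $h$ be the codimension of the image of $L$ in $X$. A general fibre of $D_0\to L$ embeds in a fibre of $\cU_0\to X$ of dimension at most $h/2$. So $L$ has codimension at most $h/2$ in $Y_\theta$. As $L$ misses $\cU$, it is a proper subset of $Y_\theta$, and it is relevant by \eqref{eq:semismall}.

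Put $v=\ord_L$. The generic point of $L$ is not $y_v$, since $y_v\in\cU$. A projective crepant resolution containing $y$ contains this generic point, and $v$ has only one centre on it. So it does not contain $y_v$. Hence $y\notin Y(\tau)$.

\medskip
\emph{Step 4}. By Steps 2 and 3, $Y(\tau)$ is a crepant resolution with the $A_2$-property, and its selection is $\tau$. If $V$ is any such resolution, the open inclusion $V\subseteq Y(\tau(V))$ is an equality because $V$ is proper over $X$. This proves the bijection. Together with Step 1, it also proves Theorem \ref{thm:B}.

If $Y(\tau)$ is projective, its ample cone lies in every $\tau_v^\circ$. Conversely, if $\bigcap_v\tau_v^\circ$ is non-empty, then it contains a generic class $\theta$. In that case $\tau(Y_\theta)=\tau$, and so $Y(\tau)=Y_\theta$ is projective.
\end{proof}

\subsection{Examples.}

\begin{example}\label{ex:hyper}
Let $X$ be the affine hyperpolygon space on $n\geq5$ points. Its movable cone is the positive orthant in $\QQ^n$ \cite{BCSRW}. For $I\subseteq[n]$, put
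\[ \sigma_I:=\Big\{\theta\in\QQ^n_{\geq0}\ \Big|\ \sum_{i\in I}\theta_i\leq\sum_{i\notin I}\theta_i\Big\},\qquad C_0:=\bigcap_{i=1}^n\sigma_{\{i\}}. \]
The projective crepant resolutions agree away from the fibre over $0$ \cite[Section 3]{Hub}. So only the components of this fibre give non-trivial subdivisions. By \cite{HP}, there is one component for each $I$ with $\#I\geq2$ and $\theta\in\sigma_I$, together with the polygon space when $\theta\in C_0$. Each is the quotient of a subvariety independent of $\theta$. The cones attached to these centres are therefore $C_0$ and the $\sigma_I$ with $2\leq\#I\leq n-1$.

The interiors of $\sigma_I$ and $\sigma_J$ meet exactly when $I\cup J\neq[n]$. Those of $\sigma_I$ and $C_0$ meet exactly when $\#I\leq n-2$. Matching facets, we find that the non-trivial subdivisions are
\[ \{C_0,\sigma_{[n]\setminus\{1\}},\ldots,\sigma_{[n]\setminus\{n\}}\}\qquad\text{and}\qquad\{\sigma_I,\sigma_{I^c}\},\quad 2\leq\#I\leq n-2. \]
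Given a selection, let $\Delta$ consist of the sets $I$ for which $\sigma_I$ is chosen, together with the singletons whose complements are not chosen. This identifies compatible selections with the families $\Delta$ that contain one set from each complementary pair of non-empty proper subsets, and in which no two members cover $[n]$. These are the maximally-biconnected complexes. Theorem \ref{thm:A} thus gives the same Ho\c{s}ten-Morris count as \cite{Hub}, where it is also shown that every crepant resolution of this $X$ has the $A_2$-property.
\end{example}

\begin{example}
Suppose that $\dim X=4$. The relevant subsets are the exceptional divisors and the surfaces contracted to points. An exceptional divisor appears on every crepant resolution, so its subdivision is trivial. A crepant resolution with the $A_2$-property is therefore determined by the generic points of its compact surfaces. Conversely, choose a centre for the valuation of each compact surface of $Y$. If every two of these centres occur together on a projective crepant resolution, then all of them occur together on a proper one.
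\end{example}

\begin{remark}\label{rmk:scope}
Here is one way in which a resolution can fall outside Theorem \ref{thm:A}. Let $Y_+\to Y_0\leftarrow Y_-$ be the flop across a wall of $\Mov(Y)$, and suppose that the locus in $Y_0$ over which the two sides differ is disconnected. Using $Y_+$ over one component and $Y_-$ over the others gives a crepant resolution. It contains two complete curves whose classes are negative multiples of one another. A class that is free of base points at a point of each curve has degree zero on both, so such classes cannot fill an ample cone. By Lemma \ref{lem:mmp}, this resolution does not have the $A_2$-property. Our proof does not extend to such resolutions, since it depends on the description \eqref{eq:complement} of the complement by whole attracting sets.
\end{remark}

\end{document}
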